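\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TD}{TD}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{The Optimal Exponent for Enclosing Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schnider showed that every central depth measure in $\R^d$ approximates Tukey depth, using a lower bound of $2^{-O(d^5\log d)}$ on the ratio of enclosing depth to Tukey depth.
We prove that the worst-case ratio is $d^{-(1/2+o(1))d}$, and we remove the additive error from the approximation.
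We also show that the constant in Pach's selection theorem is $d^{-(1/2+o(1))d}$, by proving a lower bound that matches the exponent in the upper bound of Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer.
\end{abstract}

\section{Introduction}

A depth measure quantifies how central a query point $q$ is within a finite data set $S\subset\R^d$, and its maximizers serve as medians of $S$.
On the line, the natural choice is to count the data points on either side of $q$ and take the smaller number.
In higher dimensions this idea can be made precise in many ways, and one would like to know by how much the resulting measures can disagree.
We are mainly concerned with two of them.

\begin{definition}
The \emph{Tukey depth} $\TD(S,q)$ is the smallest value of $|S\cap H|$, where $H$ ranges over the closed halfspaces containing $q$ \cite{Tukey}.
\end{definition}

\begin{definition}
A set \emph{$k$-encloses} $q$ if it is a disjoint union of $k$-element sets $S_0,\dots,S_d$ such that $q\in\conv(y_0,\dots,y_d)$ for every transversal $y_0\in S_0,\dots,y_d\in S_d$.
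The \emph{enclosing depth} $\ED(S,q)$ is the largest $k$ for which some subset of $S$ $k$-encloses $q$ \cite{Schnider}.
\end{definition}

Throughout, $d\geq2$.
We say that $q$ is in \emph{general position relative to $S$} if any $d$ or fewer of the vectors $y-q$, $y\in S$, are linearly independent.
For $|S|\geq d$ this is the assumption made in \cite{Schnider}.
Let $c(d)$ be the largest number such that
\[\ED(S,q)\geq c(d)\cdot\TD(S,q)\]
holds for all such $S$ and $q$.

The main theorem of Schnider \cite{Schnider} concerns \emph{central} depth measures, a family defined by four axioms that we recall below.
It states that each such measure $\varrho$ satisfies, in general position,
\begin{equation}\label{eq:old}
\TD(S,q)\geq\varrho(S,q)\geq\ED(S,q)-(d+1)\geq c(d)\cdot\TD(S,q)-(d+1),
\end{equation}
and the proof gives $c(d)\geq2^{-O(d^5\log d)}$.
Improving this factor is posed there as an open problem.
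A lower bound on enclosing depth in terms of Tukey depth had been obtained earlier by Fabila-Monroy and Huemer \cite{FH}.
Both proofs use induction on the dimension and the same-type lemma of B\'ar\'any and Valtr \cite{BV}.
Inserting the later version of that lemma by Bukh and Vasileuski \cite{BukhV} into Schnider's recursion gives $2^{-O(d^4\log d)}$.

Another route, also pointed out in \cite{Schnider}, goes through the results of Fox, Pach and Suk \cite{FPS} on semialgebraic hypergraphs.
These results give the best lower bound known to us, namely $2^{-O(d^2\log d)}$, for the constant in Pach's selection theorem \cite{Pach}.
In this colorful variant of the problem the sets $S_i$ must come from prescribed color classes, but $q$ may be chosen freely.
Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer \cite{KKPPT} showed that Pach's constant is at most $d^{-(1/2-o(1))d}$.

In this paper we prove that
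\[c(d)=d^{-(1/2+o(1))d},\]
and that the same holds for Pach's constant.
In both problems, then, uniformly distributed points are the worst case up to lower order terms in the exponent.
The lower bounds are the main contribution.
They use neither the same-type lemma nor induction on the dimension.
We also lower the additive term in \eqref{eq:old} to less than $1$, which makes the approximation purely multiplicative.

\subsection*{Structure of the paper}
Section~\ref{sec:central} states the main theorem, describes enclosing depth in terms of halfspaces, and compares it with central depth measures.
Section~\ref{sec:first} contains a short topological proof of $c(d)\geq d^{-O(d)}$.
In Section~\ref{sec:second} we combine it with a volume argument to reach the exponent $1/2$, and in Section~\ref{sec:upper} we show that this exponent is optimal.
Pach's theorem is treated in Section~\ref{sec:color}.

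The letter $C$ denotes absolute constants, which may change from one occurrence to the next.
We write $\kappa_n$ for the volume of the unit ball in $\R^n$, so that $(2/\sqrt n)^n\leq\kappa_n\leq(2\pi e/n)^{n/2}$.

\section{Central depth measures}\label{sec:central}

A \emph{combinatorial depth measure} is a function $\varrho(S,q)\geq0$ that is determined by the order type of $S$ together with $q$.
Following \cite{Schnider}, we call it \emph{$\alpha$-central} if it has these four properties:
\begin{enumerate}
\item[(i)] adding a point to $S$ changes $\varrho(S,q)$ by at most $1$ (sensitivity),
\item[(ii)] $\varrho(S,q)$ vanishes outside $\conv(S)$ (locality),
\item[(iii)] each $S$ admits a point $q$ with $\varrho(S,q)\geq\alpha|S|$ ($\alpha$-centrality),
\item[(iv)] adding a point to $S$ never decreases $\varrho(S,q)$ (monotonicity).
\end{enumerate}
It is \emph{central} if this holds with $\alpha=\frac1{d+1}$.
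Deleting the points in a closed halfspace that contains $q$, we see from (i) and (ii) that $\varrho\leq\TD$.

\begin{theorem}\label{thm:main}
For every $d\geq2$ we have
\[d^{-d/2}\,e^{-Cd\sqrt{\log d}}\ \leq\ c(d)\ \leq\ d^{-d/2}\,(2e)^d .\]
If $\varrho$ is a central depth measure and $q$ is in general position relative to $S$, then
\[\TD(S,q)\geq\varrho(S,q)\geq\ED(S,q)-\frac d{d+1}
\qquad\text{and}\qquad
\varrho(S,q)\geq\frac{c(d)}{d+1}\cdot\TD(S,q).\]
\end{theorem}

We prove the statements about $\varrho$ in this section and the bounds on $c(d)$ in the next three.
Unless stated otherwise, $q$ is the origin, is in general position relative to $S$, and is omitted from the notation.
A \emph{linear halfspace} is a set $H(u)=\{y:\ip uy>0\}$ with $u\neq0$.
The points of $S$ on its boundary are linearly independent, so by slightly \emph{tilting} $H(u)$ we can move all of them to the side we prefer.
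Thus, for $X\subseteq S$, the depth $\TD(X)$ is the least number of points of $X$ in a linear halfspace.
In particular, $\TD(X)=0$ if $X$ lies in the closure of a linear halfspace.

\begin{definition}
Linear halfspaces $H_1,\dots,H_j$ \emph{split} a set $X$ if no point of $X$ lies in two of them.
We denote by $s_j(S)$ the largest Tukey depth of a subset of $S$ that is split by $j$ linear halfspaces.
\end{definition}

By tilting, splitting halfspaces can always be chosen with no point of $S$ on their boundaries.
Clearly $s_1(S)=\TD(S)$.
The next lemma shows that the numbers $s_j$ interpolate between Tukey depth and enclosing depth.
It is close to the separation lemmas in \cite[Section 4]{Schnider} and \cite[Section 3]{KKPPT}.

\begin{lemma}\label{lem:split}
Let $X\subseteq S$.
\begin{enumerate}
\item[(a)] If $X$ $k$-encloses the origin, $k\geq1$, then $\TD(X)=k$, and $X$ is split by $d+1$ linear halfspaces, each containing $k$ of its points.
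\item[(b)] Suppose that $\TD(X)\geq1$ and that $X$ is split by $H(u_0),\dots,H(u_d)$, whose boundaries avoid $X$.
Then $u_0,\dots,u_d$ span $\R^d$ and have a linear dependence with positive coefficients.
Moreover, every transversal of the sets $X\cap H(u_i)$ contains the origin in its convex hull.
\end{enumerate}
Consequently, $s_{d+1}(S)=\ED(S)$.
\end{lemma}

\begin{proof}
(a) Let $S_0,\dots,S_d$ be the parts of $X$.
For a transversal $y_0,\dots,y_d$, the $d+1$ nonzero numbers $(-1)^j\det(y_i:i\neq j)$ are proportional to the barycentric coordinates of the origin, so they have a common sign.
Replacing $y_j$ does not change the $j$-th number, so this sign is the same for all transversals.
By multilinearity, $\det(z_i:i\neq j)\neq0$ whenever $z_i\in\conv(S_i)$.
Hence the origin is not in the convex hull of $X\setminus S_j$, and some linear halfspace meets $X$ only in $S_j$.
Finally, $X$ consists of $k$ disjoint transversals, so $\TD(X)\geq k$.

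(b) We use the following fact.
If a $(d+1)\times(d+1)$ matrix $M$ has negative off-diagonal entries and a positive null vector, then $M$ has rank $d$ and $M^T$ also has a positive null vector.
This is the Perron--Frobenius theorem for the positive matrix $aI-M$, with $a$ large.

Write the origin as a convex combination $\sum_{y\in X}\mu_yy$.
Each $H(u_i)$ contains a point with $\mu_y>0$.
For $i\geq1$ let $z_i$ be the sum of the terms with $y\in H(u_i)$, and let $z_0$ be the sum of the remaining terms.
The matrix $(\ip{u_i}{z_j})$ has negative off-diagonal entries and zero row sums.
By the fact, both the $u_i$ and the $z_j$ span $\R^d$, and $\sum\gamma_iu_i=0$ for some $\gamma_i>0$.
Given a transversal $y_0,\dots,y_d$, apply the fact to the transpose of $(\ip{u_i}{y_j})$.
We get $\lambda_j>0$ such that $\sum\lambda_jy_j$ is orthogonal to all $u_i$, and hence is zero.

The last claim follows, as each set $X\cap H(u_i)$ has at least $\TD(X)$ points.
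\end{proof}

The next argument refines Schnider's idea of adding points close to $q$.

\begin{lemma}\label{lem:alpha}
If $\varrho$ is $\alpha$-central with $0<\alpha\leq\frac1{d+1}$, then
\[\varrho(S,0)\geq\Bigl(d+2-\frac1\alpha\Bigr)\ED(S)-(1-\alpha).\]
\end{lemma}

\begin{proof}
We may assume that $k=\ED(S)\geq1$.
Take a $k$-enclosing set $X\subseteq S$ and halfspaces $H(u_i)$ as in Lemma~\ref{lem:split}.
By general position, there is an open ball $B$ around the origin in which the query point can move without changing its order type with $X$.
By Lemma~\ref{lem:split}(b) there is $\varepsilon>0$ such that $\max_i\ip{u_i}x\geq\varepsilon$ for all $x\notin B$.

Let $P$ consist of $p=\lfloor(\frac1\alpha-d-1)k\rfloor+1$ new points, on which all the functions $\ip{u_i}\cdot$ are less than $\varepsilon$.
Then $\TD(X\cup P,x)\leq k$ for $x\notin B$, whereas $\alpha|X\cup P|>k$.
So the point $x$ that $\alpha$-centrality provides for $X\cup P$ lies in $B$.
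Monotonicity and sensitivity give
\[\varrho(S,0)\geq\varrho(X,0)=\varrho(X,x)\geq\alpha\bigl((d+1)k+p\bigr)-p\geq\Bigl(d+2-\frac1\alpha\Bigr)k-(1-\alpha).\qedhere\]
\end{proof}

For central $\varrho$ this reads $\varrho\geq\ED-\frac d{d+1}$.
As $\varrho\geq0$ and $\ED$ is an integer, it follows that $\varrho\geq\ED/(d+1)$.
This proves the statements about $\varrho$ in Theorem~\ref{thm:main}.

\section{A first lower bound for enclosing depth}\label{sec:first}

We show that each additional halfspace costs only a polynomial factor in depth.

\begin{theorem}\label{thm:step}
For $1\leq j\leq d$ we have $s_{j+1}(S)\geq\dfrac{s_j(S)}{4j(d+1)}$.
In particular, $c(d)\geq\dfrac1{4^d\,d!\,(d+1)^d}$.
\end{theorem}

We need to choose witnesses of small depth continuously.
Call a family of sets $T(x)\subseteq S$, indexed by a compact metric space $\Omega$, \emph{semicontinuous} if every $x$ has a neighborhood on which $T(x')\subseteq T(x)$.

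\begin{lemma}\label{lem:select}
Let $T$ be semicontinuous, with $\TD(T(x))\leq t$ for all $x\in\Omega$.
Then there is a continuous map $w:\Omega\to\R^d$ such that, for every $x$, at most $(d+1)t$ points $y\in T(x)$ satisfy $\ip{w(x)}y\leq0$.
\end{lemma}

\begin{proof}
Call a vector \emph{good at $x$} if its inner product is nonpositive with at most $t$ points of $T(x)$.
Every $x$ has a good vector, and this vector remains good near $x$.
A partition of unity gives a continuous $w$ such that $w(x)$ is a convex combination of vectors that are good at $x$.
By Carath\'eodory's theorem, $d+1$ of them suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $X$ be split by $H_1,\dots,H_j$, with $\TD(X)=k=s_j(S)\geq1$.
We first make room for another halfspace, by finding sets $A\subseteq Y\subseteq X$ such that
\begin{equation}\label{eq:room}
\TD(Y)\geq\frac k{2j},\qquad|A|\geq\frac k{2j},\qquad Y\text{ is split by $j$ linear halfspaces that miss }A.
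\end{equation}
Partition $X$ into sets $X_i\supseteq X\cap H_i$, $1\leq i\leq j$.
Each has at least $k$ points.
As $j\leq d$, the ham sandwich theorem gives a hyperplane through the origin that bisects $X_1,\dots,X_{j-1}$.
One of its closed sides contains at least half of $X_j$.
After tilting, we obtain a linear halfspace $G$ with $|X_i\cap G|\geq k/2$ for all $i$.

Put $Y_i=(X\cap G)\cup X_1\cup\dots\cup X_i$ and $k_i=\TD(Y_i)$, so that $k_0=0$ and $k_j=k$.
Let $i$ be the first index with $k_i-k_{i-1}\geq\frac k{2j}$.
Then $k_{i-1}\leq\frac k2-\frac k{2j}$.
Choose a linear halfspace $H$ containing exactly $k_{i-1}$ points of $Y_{i-1}$, and set
\[Y=Y_i\setminus(Y_{i-1}\cap H),\qquad A=(X_i\cap G)\setminus H.\]
We have $\TD(Y)\geq k_i-k_{i-1}$ and $|A|\geq\frac k2-k_{i-1}$.
Since $Y\cap H\subseteq X_i$, the halfspaces $H$ and $H_l$, $l\neq i$, split $Y$, and they miss $A$.
This proves \eqref{eq:room}.

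For every unit vector $u$, the set $T(u)=A\cup(Y\setminus H(u))$ is split by these $j$ halfspaces together with $H(u)$.
Its depth is therefore at most $t=s_{j+1}(S)$.
The family $T$ is semicontinuous, so Lemma~\ref{lem:select} gives a map $w$ on the unit sphere.
Suppose that $(d+1)t<\frac k{4j}$.
As $|Y\setminus H(u)|\geq\TD(Y)>(d+1)t$, the vector $w(u)$ is never a nonnegative multiple of $u$.
So the segment from $w(u)$ to $-u$ avoids the origin, and $w/|w|$ is homotopic to the antipodal map.
It is thus surjective, and there are $u,u'$ for which $w(u)$ and $w(u')$ point in opposite directions.
Every point of $A$ has a nonpositive inner product with one of these two vectors.
Hence $|A|\leq2(d+1)t<\frac k{2j}$, contradicting \eqref{eq:room}.
\end{proof}

\section{A second lower bound for enclosing depth}\label{sec:second}

To reach the exponent $1/2$, we find almost all of the halfspaces at once and use Theorem~\ref{thm:step} only for the last few.

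\begin{theorem}\label{thm:bulk}
There is an absolute constant $C_0>1$ with the following property.
If $K\geq4$, if $r\geq1$ is an integer with $K^{d-r}\geq C_0^d$, and if $\TD(S)>d$, then
\[s_{r+1}(S)\geq\bigl(CK^2\sqrt d\bigr)^{-d}\cdot\TD(S).\]
\end{theorem}

The halfspaces will come from the following observation.

\begin{lemma}\label{lem:halving}
Let $T_1,\dots,T_m\subseteq S$, $m\geq r$, be such that the union of any $r$ of them has Tukey depth $0$.
Then $\TD(T_1\cup\dots\cup T_m)\leq2^ms_{r+1}(S)$.
\end{lemma}

\begin{proof}
We may assume that the $T_i$ are disjoint and that their union has positive depth.
Starting from the union, we delete points in steps $i=1,\dots,m$.
Let $k$ be the current depth.
If deleting what is left of $T_i$ leaves depth at least $k/2$, we do so.
Otherwise, some linear halfspace $H_i$ contains fewer than $k/2$ current points outside $T_i$, and we delete those.
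Each step keeps at least half of the depth.
The final set has positive depth, so it meets at least $r+1$ of the $T_i$, and the corresponding $H_i$ split it.
\end{proof}

We will find such sets $T_i$ inside $O(d)$ clusters of radius $1/(K\sqrt d)$ on the unit sphere.
Passing to clusters of this size is where the factor $d^{-d/2}$ is lost.

\subsection*{Finding clusters}

We recall two results.
The first is due to Tyler \cite{Tyler}; see \cite[Theorem 4.9]{DPS} for this form.
The position it provides, often called radial isotropic, also appears in the work of Barthe \cite{Barthe} and Forster \cite{Forster}.
For an invertible matrix $M$, write $y^M=My/|My|$.

\begin{theorem}[\cite{Tyler,DPS}]\label{thm:tyler}
Let $\nu$ be a probability measure on a finite subset of $\R^n\setminus\{0\}$ such that $\nu(L)<\dim(L)/n$ for every linear subspace $L$ with $0<\dim(L)<n$.
Then there is a positive definite matrix $M$, unique up to a positive factor, such that $\sum_y\nu(y)\,y^M(y^M)^T=I/n$.
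\end{theorem}

The second is a special case of a theorem of Lau, Wang and Zhou, which adds linear constraints to the spectral sparsification results of Batson, Spielman and Srivastava and of Reis and Rothvoss.
For uses of sparsification in the related setting of quantitative Helly theorems, see \cite{Brazitikos,Friedland}.

\begin{theorem}[Theorem 1.2 in \cite{LWZ}]\label{thm:sparse}
Let $B_1,\dots,B_N$ be positive semidefinite $d\times d$ matrices with sum $I$, and let $\mathcal H\subseteq\R^N$ be a linear subspace of codimension at most $d+1$.
Then there is $\beta\in\R^N_{\geq0}$ with at most $Cd$ nonzero entries such that $\beta-(1,\dots,1)\in\mathcal H$ and $\|\sum\beta_iB_i-I\|\leq\frac12$.
\end{theorem}

We first show that a set of large depth can be made isotropic and centered at the same time.

\begin{lemma}\label{lem:position}
Let $k=\TD(S)>d$.
There are an invertible matrix $M$ and a probability measure $\nu$ on $S$, with $\nu(y)\leq1/k$ for all $y$, such that
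\[\sum_y\nu(y)\,y^M=0\qquad\text{and}\qquad\sum_y\nu(y)\,y^M(y^M)^T=I/d.\]
\end{lemma}

\begin{proof}
Let $W$ be the polytope of probability measures on $S$ with all weights at most $1/k$.
A subspace of dimension $l$, $0<l<d$, contains at most $l$ points of $S$, so it has measure at most $l/k<l/d$.
Thus Theorem~\ref{thm:tyler} assigns to each $\nu\in W$ a unique matrix $M_\nu$ of norm $1$.

This assignment is continuous.
Indeed, suppose that $\nu_n\to\nu$ and that $M_n=M_{\nu_n}$ tends to a matrix $M$ of rank $l\geq1$.
Let $\Pi$ be the orthogonal projection onto the image of $M$.
We have $\sum\nu_n(y)|\Pi y^{M_n}|^2=l/d$, and $|\Pi y^{M_n}|\to1$ for $y\notin\ker M$.
Hence $\nu(\ker M)\geq(d-l)/d$, which forces $l=d$.
By uniqueness, $M=M_\nu$.

Let $\Phi(\nu)$ be the set of all $\nu'\in W$ with $\sum\nu'(y)y^{M_\nu}=0$.
This correspondence has convex values and a closed graph.
If $\Phi(\nu)$ were empty, separation would give a vector $u$ with $\sum\nu'(y)\ip u{y^{M_\nu}}<0$ for all $\nu'\in W$.
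But there are $k$ points with $\ip u{y^{M_\nu}}\geq0$, and the uniform measure on them lies in $W$.
So $\Phi(\nu)\neq\emptyset$, and Kakutani's fixed point theorem gives some $\nu\in\Phi(\nu)$.
\end{proof}

Replacing each $y$ by $y^M$ preserves general position and all the numbers $s_j$.
In the proof of Theorem~\ref{thm:bulk} we therefore assume that $S$ lies on the unit sphere and that Lemma~\ref{lem:position} holds with $M=I$.
We set $k=\TD(S)$ and $\delta=1/(K\sqrt d)$.

\begin{lemma}\label{lem:clusters}
There are sets $A_1,\dots,A_m\subseteq S$, with $m\leq Cd$, and points $v_1,\dots,v_m$ in the unit ball such that
\begin{enumerate}
\item[(a)] $|y-v_i|\leq\delta$ for all $y\in A_i$,
\item[(b)] $\TD(A_i,v_i)\geq(\delta/C)^dk$,
\item[(c)] $D=\{u:\ip u{v_i}\leq1\text{ for all }i\}$ is bounded and has volume at most $C^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\frac1{8d(d+2)}$.
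Using a maximal $\delta/2$-separated subset of the sphere, partition $S$ into at most $(5/\delta)^d$ parts of diameter at most $\delta$.
Discard the parts of measure less than $\eta(\delta/5)^d$.
Their total measure is at most $\eta$.

Let $A$ be a remaining part and $a$ its mean with respect to $\nu$.
Call $A'\subseteq A$ \emph{large} if $\nu(A\setminus A')<\eta\nu(A)$.
The intersection of any $d+1$ large sets misses at most a $(d+1)\eta$-fraction of $\nu(A)$, so its mean is within $(d+1)\eta$ of $a$.
By Helly's theorem, there is a point $v_A$ within $(d+1)\eta$ of $a$ that lies in the convex hull of every large set.
In particular $v_A\in\conv(A)$, which gives (a).
The points of $A$ outside a closed halfspace containing $v_A$ cannot form a large set.
So such a halfspace contains at least $k\eta\nu(A)\geq k\eta^2(\delta/5)^d$ points of $A$, which gives (b).

It remains to select few parts for which (c) holds.
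Let $\bar v=\sum\nu(A)v_A$ and $\Sigma=\sum\nu(A)v_Av_A^T$, where the sums run over the remaining parts.
Then $|\bar v|\leq(d+2)\eta=\frac1{8d}$.
For every unit vector $u$, the triangle inequality in $L^2(\nu)$ gives
\[\sqrt{u^T\Sigma u}\geq\sqrt{1/d-\eta}-\delta\geq\frac1{2\sqrt d}.\]
Hence $|\Sigma^{-1}\bar v|\leq\frac12$.
The weights $\lambda_A=\nu(A)(1-\ip{\Sigma^{-1}\bar v}{v_A})$ thus lie between $\frac12\nu(A)$ and $\frac32\nu(A)$, and they satisfy $\sum\lambda_Av_A=0$.
Let $\Gamma=\sum\lambda_Av_Av_A^T\succeq\frac1{8d}I$.
Apply Theorem~\ref{thm:sparse} to the matrices $\lambda_A\Gamma^{-1/2}v_Av_A^T\Gamma^{-1/2}$, choosing $\mathcal H$ so that the reweighting preserves $\sum\lambda_Av_A$ and $\sum\lambda_A$.
We obtain $m\leq Cd$ parts $A_i$, with points $v_i$ and new weights $\lambda_i>0$, such that
\[\sum\lambda_iv_i=0,\qquad\sum\lambda_i\leq\frac32,\qquad\sum\lambda_iv_iv_i^T\succeq\frac1{16d}I.\]

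By the Cauchy--Binet formula, some set $J$ of $d$ indices has $\det(v_i:i\in J)^2\prod_{i\in J}\lambda_i\geq2^{-m}(16d)^{-d}$.
Since $|\det(v_i:i\in J)|\leq1$, the same lower bound holds for $|\det(\lambda_iv_i:i\in J)|$.
Every $u\in D$ satisfies
\[\sum_{i\in J}|\ip u{\lambda_iv_i}|\leq\sum_{i=1}^m\lambda_i|\ip u{v_i}|=2\sum_{i=1}^m\lambda_i\max(\ip u{v_i},0)\leq3.\]
So $D$ lies in a cross-polytope of volume at most $6^d2^m(16d)^d/d!\leq C^d$.
\end{proof}

\subsection*{From clusters to halfspaces}

Note that $m>d$, as $D$ is bounded.
We give each $u\in\R^d$ the \emph{labels} $h_i(u)=\lfloor\ip u{v_i}\rfloor$, $1\leq i\leq m$.
The next lemma provides a small set of points, none of which can be located, even approximately, from only $r$ of its labels.

\begin{lemma}\label{lem:nodes}
If $C_0$ is large enough, there is a nonempty set $U\subseteq[-K,K]^d$ with $|U|\leq(CK)^d$ and the following property.
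For every $u\in U$ and every set $\sigma$ of $r$ indices, the set
\[\{u'\in U:h_i(u')=h_i(u)\text{ for all }i\in\sigma\}\]
is contained in no translate of $3D$.
\end{lemma}

\begin{proof}
For each $\sigma$, partition the cube $[-K,K]^d$ into \emph{cells} according to the labels $h_i$, $i\in\sigma$.
To count the cells, let $a_1,\dots,a_r$ be the singular values of the map $u\mapsto(\ip u{v_i})_{i\in\sigma}$, so that $\sum a_j^2\leq r$.
The image of the cube lies in a possibly degenerate ellipsoid with semiaxes $K\sqrt d\,a_j$.
The cells correspond to unit lattice cubes that meet this ellipsoid.
These cubes lie within distance $\sqrt r$ of it.
Comparing support functions, we see that they lie in the ellipsoid with semiaxes $\sqrt{2(K^2da_j^2+r)}$.
By the AM--GM inequality, their number is at most
\[\kappa_r\bigl(2K^2d+2r\bigr)^{r/2}\leq\kappa_r\bigl(2K\sqrt d\bigr)^r\leq C^dK^r .\]
There are at most $2^m$ choices of $\sigma$, so the total number $N$ of cells also satisfies $N\leq C^dK^r$.

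Start with $R=[-K,K]^d$.
As long as there is a cell $Q$ for which $Q\cap R$ is nonempty and lies in a translate of $3D$, remove $Q$ from $R$.
Each cell is removed at most once, so the removed volume is at most $N3^d\vol(D)\leq C^dK^r$.
Since $K^{d-r}\geq C_0^d$, this is less than $(2K)^d$ for large $C_0$, and the final set $R$ is nonempty.

For each cell $Q$ that meets $R$, the compact convex sets $u-3D$, $u\in Q\cap R$, have no common point.
By Helly's theorem, there are at most $d+1$ points in $Q\cap R$ that no translate of $3D$ covers.
Let $U$ consist of these points, for all such $Q$.
\end{proof}

We now move the points of $U$ and use Brouwer's theorem to find sets to which Lemma~\ref{lem:halving} applies.

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Let $E=\min_i\TD(A_i,v_i)$ and $t=2^ms_{r+1}(S)$.
By the bounds on $E$, $m$ and $|U|$, it suffices to show that $(d+1)t|U|\geq E$.
Suppose that this fails.

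Let $\Omega$ be the set of all tuples $x=(x_u)_{u\in U}$ of points in $\R^d$ such that
\begin{equation}\label{eq:omega}
\ip{x_u}{v_i}\geq h_i(u)-2\qquad\text{for all }u\in U\text{ and }1\leq i\leq m.
\end{equation}
These inequalities imply that $u\in x_u+3D$.
So $\Omega$ is a convex polytope, and the tuple $x^0=(u)_{u\in U}$ lies in its interior.
For $x\in\Omega$ and $u\in U$ define
\[T_i(x,u)=\bigl\{y\in A_i:\ \ip{x_u}y\leq\ip{x_{u'}}y\ \text{ for all }u'\in U\text{ with }h_i(u')=h_i(u)\bigr\},\]
and let $T(x,u)=\bigcup_iT_i(x,u)$.

Consider a set $\sigma$ of $r$ indices.
Some $u'\in U$ has the same labels as $u$ on $\sigma$ and satisfies $x_{u'}\neq x_u$.
Otherwise all points of $U$ with these labels would lie in $x_u+3D$, contrary to Lemma~\ref{lem:nodes}.
The sets $T_i(x,u)$, $i\in\sigma$, all lie in the closure of $H(x_{u'}-x_u)$, so their union has depth $0$.
Lemma~\ref{lem:halving} now shows that $\TD(T(x,u))\leq t$ for all $x$ and $u$.

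For each $u$ the family $T(\cdot,u)$ is semicontinuous, so Lemma~\ref{lem:select} gives a map $w_u:\Omega\to\R^d$.
Call $y\in S$ \emph{exceptional at $x$} if there is a $u$ with $y\in T(x,u)$ and $\ip{w_u(x)}y\leq0$.
At each $x$ there are at most $(d+1)t|U|<E$ exceptional points.
Every point of $A_1$ belongs to some $T_1(x,u)$, and $|A_1|\geq E$, so the tuple $w(x)=(w_u(x))_{u\in U}$ is never zero.
Send $x$ to the point where the ray from $x^0$ in direction $w(x)$ leaves $\Omega$.
This map is continuous, so it has a fixed point $x$.
Then $x$ lies on the boundary of $\Omega$, and there is $\tau>0$ with
\begin{equation}\label{eq:fixed}
x_u=u+\tau w_u(x)\qquad\text{for all }u\in U.
\end{equation}

Fix $u$ and $i$.
At least $E$ points $y\in A_i$ satisfy $\ip{x_u}y\leq\ip{x_u}{v_i}$, so we can choose one that is not exceptional at $x$.
Let $u'$ minimize $\ip{x_{u'}}y$ among the points of $U$ with $h_i(u')=h_i(u)$.
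Then $y\in T_i(x,u')$, and hence $\ip{w_{u'}(x)}y>0$.
Using \eqref{eq:fixed} and $|u'|\,|y-v_i|\leq K\sqrt d\,\delta=1$, we get
\[\ip{x_u}{v_i}\geq\ip{x_u}y\geq\ip{x_{u'}}y>\ip{u'}y\geq\ip{u'}{v_i}-1\geq h_i(u)-1.\]
So all the inequalities \eqref{eq:omega} are strict, which is impossible on the boundary of $\Omega$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:step} we may assume that $d$ is large.
If $1\leq\TD(S)\leq d$, then $\ED(S)\geq1\geq\TD(S)/d$ by Carath\'eodory's theorem and general position.
If $\TD(S)>d$, we apply Theorem~\ref{thm:bulk} with
\[K=e^{\sqrt{\log d}}\qquad\text{and}\qquad r=d-\left\lceil\frac{d\log C_0}{\sqrt{\log d}}\right\rceil,\]
and then Theorem~\ref{thm:step} for $j=r+1,\dots,d$.
This gives
\[\ED(S)=s_{d+1}(S)\geq\frac{\TD(S)}{\bigl(4d(d+1)\bigr)^{d-r}\bigl(CK^2\sqrt d\bigr)^d}\geq d^{-d/2}e^{-Cd\sqrt{\log d}}\cdot\TD(S).\qedhere\]
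\end{proof}

For enclosing depth, the general position assumption can be dropped at little cost.

\begin{corollary}
Every finite $S\subset\R^d$ and every $q\in\R^d$ satisfy $\ED(S,q)\geq c(d)\bigl\lfloor\frac{\TD(S,q)}{d+1}\bigr\rfloor$.
\end{corollary}

\begin{proof}
By Carath\'eodory's theorem we can greedily pick $t=\lfloor\TD(S,q)/(d+1)\rfloor$ disjoint $(d+1)$-element subsets of $S$ whose convex hulls contain $q$.
An arbitrarily small perturbation of these points puts $q$ in the interior of each hull and in general position.
The perturbed set has Tukey depth at least $t$, and so enclosing depth at least $c(d)t$.
Along a suitable sequence of perturbations tending to zero, the enclosing sets come from the same subsets of $S$.
These subsets enclose $q$, as lying in a convex hull is a closed condition.
\end{proof}

\section{An upper bound for enclosing depth}\label{sec:upper}

We follow the approach that Karasev et al.\ \cite{KKPPT} used for Pach's constant, which is to take uniformly distributed points and bound the smallest solid angle of a simplex.
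Here the \emph{solid angle} at a vertex is the fraction of a small ball around it that lies in the simplex.
Their bound of $(C\log d/d)^{d/2}$ already gives the right exponent, and the following lemma removes the logarithm.
An early version of their paper also started from a longest edge, obtaining an exponential bound.

\begin{lemma}\label{lem:angle}
Every $d$-simplex has a vertex with solid angle at most $4^{d-1}/(d!\,\kappa_d)$.
\end{lemma}

\begin{proof}
Let the vertices be $a,b,p_1,\dots,p_{d-1}$, where $ab$ is a longest edge and has length $1$.
Let $V=|\det(b-a,p_1-a,\dots,p_{d-1}-a)|$.
Any column $p_j-a$ may be replaced by $p_j-b$, and the longer of these two vectors has length at least $\frac12$.
Hadamard's inequality gives
\[V\leq\prod_j\min(|p_j-a|,|p_j-b|)\leq2^{d-1}\prod_j|p_j-a|\,\prod_j|p_j-b|.\]
Exchanging $a$ and $b$ if necessary, we get $V\leq2^{d-1}\prod_j|p_j-a|^2$.
From $|p_j-b|\leq1$ it follows that $|p_j-a|^2\leq2\ip{p_j-a}{b-a}$.
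Hence the halfspace $\ip{y-a}{b-a}\leq1$ cuts the cone at $a$ in a simplex of volume
\[\frac V{d!\prod_j\ip{p_j-a}{b-a}}\leq\frac{4^{d-1}}{d!}.\]
This halfspace contains the unit ball around $a$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $0<\varepsilon<\frac12$, and let $S$ be a large sample from the uniform probability measure $\mu$ on the unit sphere.
Almost surely the origin is in general position.
By the Vapnik--Chervonenkis theorem \cite{VC}, we may assume that $|S\cap Q|/|S|$ is within $\varepsilon$ of $\mu(Q)$ for every intersection $Q$ of at most $d$ closed halfspaces.
In particular, $\TD(S)\geq(\frac12-\varepsilon)|S|$.

Let $X\subseteq S$ be $\ED(S)$-enclosing, with $u_0,\dots,u_d$ as in Lemma~\ref{lem:split}.
Each cone $Q_i=\{y:\ip{u_j}y\leq0\text{ for all }j\neq i\}$ contains the $\ED(S)$ points of $X\cap H(u_i)$.
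By Lemma~\ref{lem:split}(b), the set $\{y:\ip{u_j}y\leq1\text{ for all }j\}$ is a simplex, and its solid angles are the numbers $\mu(Q_i)$.
Applying Lemma~\ref{lem:angle} and letting $\varepsilon\to0$, we get
\[c(d)\leq\frac{2\cdot4^{d-1}}{d!\,\kappa_d}\leq\Bigl(\frac{2e}{\sqrt d}\Bigr)^d.\qedhere\]
\end{proof}

\section{A colorful variant}\label{sec:color}

When the enclosed point may be chosen freely, no topology is needed and the error term is smaller.

\begin{theorem}\label{thm:pach}
Let $P_1,\dots,P_{d+1}\subset\R^d$ have $N\geq1$ points each.
There are a point $q$ and subsets $Y_i\subseteq P_i$ with $|Y_i|\geq(C\sqrt d)^{-d}N$ such that $q$ lies in the convex hull of every transversal of $Y_1,\dots,Y_{d+1}$.
\end{theorem}

Together with the upper bound in \cite{KKPPT}, this shows that Pach's constant is $d^{-(1/2+o(1))d}$.
We use Gurvits' inequality for mixed discriminants.

\begin{theorem}[\cite{Gurvits}]\label{thm:gurvits}
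Let $M_1,\dots,M_n$ be positive semidefinite $n\times n$ matrices of trace $1$ with sum $I$.
Then the coefficient of $t_1\cdots t_n$ in $\det(\sum t_iM_i)$ is at least $n!/n^n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pach}]
We may assume that $N\geq2$ and, by a limiting argument, that the $P_i$ are disjoint and any $n=d+1$ of their points are affinely independent.
Lift each point $y$ to $(y,1)\in\R^n$.
It suffices to find large sets $Y_i$ and a nonzero vector that is a positive combination of every transversal.
Theorem~\ref{thm:tyler} applies to the uniform measure on $\bigcup P_i$, and we may replace each point $y$ by $y^M$.

Choose $x_i\in P_i$ uniformly and independently.
The matrices $M_i=\mathbb E\,x_ix_i^T$ have trace $1$ and sum $I$.
The coefficient in Theorem~\ref{thm:gurvits} is multilinear in the $M_i$, so it equals $\mathbb E\det(x_1,\dots,x_n)^2$, which is therefore at least $e^{-n}$.
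Put $\Delta=\sqrt{e^{-n}/2}$, and call the tuple \emph{wide} if $|\det(x_1,\dots,x_n)|\geq\Delta$.
As the determinant is at most $1$ in absolute value, this happens with probability at least $\Delta^2$.

Let $e_i$ be a unit vector orthogonal to all $x_j$ with $j\neq i$, and consider the parallelepiped
\[Q_i=\frac1{8n}\Bigl(\Delta[-e_i,e_i]+\sum_{j\neq i}[-x_j,x_j]\Bigr).\]
It lies in the unit ball and does not depend on $x_i$.
Fix the $x_j$, $j\neq i$, and suppose that they extend to a wide tuple.
Then $\vol(Q_i)\geq(4n)^{-n}\Delta^2$.
A maximal packing of translates of $\frac14Q_i$ centered on the unit sphere shows that the sphere is covered by at most $L=(32n)^n\kappa_n/\Delta^2\leq(C\sqrt n)^n$ translates of $\frac12Q_i$.
Any of these translates that contains $x_i$ is contained in $x_i+Q_i$.
Let $Y_i=P_i\cap(x_i+Q_i)$.
It follows that, for each $i$ and $\varepsilon>0$, the probability that the tuple is wide and $|Y_i|<\varepsilon N$ is at most $L\varepsilon$.
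For $\varepsilon=\Delta^2/(2nL)\geq(C\sqrt d)^{-d}$, we thus find a wide tuple with $|Y_i|\geq\varepsilon N$ for all $i$.

Take this tuple as a basis.
By Cramer's rule, the coordinates of $e_i$ are at most $1/\Delta$ in absolute value, so those of any vector in $Q_i$ are at most $\frac1{4n}$.
A transversal of the $Y_i$ therefore forms the columns of a matrix $I+F$, where all entries of $F$ are at most $\frac1{4n}$ in absolute value.
The Neumann series shows that every entry of $(I+F)^{-1}(1,\dots,1)^T$ is within $\frac13$ of $1$.
Hence $x_1+\dots+x_n$ is a positive combination of the transversal.
\end{proof}

\section{Conclusion}

We have determined the leading term of $\log c(d)$, and with it the best exponent that the chain of inequalities \eqref{eq:old} can have.
A factor of $e^{O(d\sqrt{\log d})}$ remains between our bounds.
It arises from balancing the size of the cube in Lemma~\ref{lem:nodes} against the number of applications of Theorem~\ref{thm:step}.
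In view of Theorem~\ref{thm:pach}, we expect that $c(d)\geq(C\sqrt d)^{-d}$, but we have not proved this.

Our upper bound concerns enclosing depth, which is not itself a central depth measure.
It therefore leaves open whether central depth measures can be compared with Tukey depth more efficiently by an argument that avoids enclosing depth.

\end{document}
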